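\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\HC}{\mathbf H^2_{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cone}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Min}{Min}

\title[Manifolds at infinity via convexity]{Manifolds at infinity of complex hyperbolic triangle groups via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma and Xie proved that the even subgroups of the complex hyperbolic triangle groups $\Delta_{3,4,\infty;4}$ and $\Delta_{3,4,\infty;6}$ have the census manifolds $m038$ and $s090$ at infinity. We give a short proof in which Ford domains are replaced by convex functions on a surface made of regular Euclidean polygons. All calculations are done by hand, and they end in the census presentations of the two fundamental groups.

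The same proof applies to $\Delta_{3,m,\infty;n}$ for all integers with $1/m+1/n\le 1/2$. The manifold at infinity is the Dehn filling of the magic manifold with slopes $m-2$ and $n-2$, as Ma and Xie conjectured.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A $3$-manifold can carry several kinds of geometric structure at once, and it is a basic problem to decide which hyperbolic $3$-manifolds also have a \emph{spherical CR structure}. This is a structure modeled on the action of $\mathbf{PU}(2,1)$ on $S^3=\partial\HC$. Discrete groups are the main source of examples. If a discrete group $G<\mathbf{PU}(2,1)$ acts freely on its domain of discontinuity $\Omega\subset S^3$, then $\Omega/G$ is called its \emph{manifold at infinity}, and is said to have a \emph{spherical CR uniformization}.

Most known examples come from groups generated by three complex reflections $I_1,I_2,I_3$ of order two. We write $\Delta_{p,q,r;n}$ for such a group when the mirrors of the pairs
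\[
(I_2,I_3),\qquad (I_3,I_1),\qquad (I_1,I_2),\qquad (I_1,I_3I_2I_3)
\]
make angles $\pi/p$, $\pi/q$, $\pi/r$, $\pi/n$. The label $\infty$ means that the product of the pair is parabolic. For $k=3,4,6$, the angle is $\pi/k$ exactly when the product has order $k$. The \emph{even subgroup} is $\langle I_1I_2,I_2I_3\rangle$. Replacing $I_2$ by $I_3I_2I_3$ shows that $\Delta_{p,q,r;n}=\Delta_{p,q,n;r}$.

The subject starts with the work of Goldman and Parker \cite{GP} on ideal triangle groups. Schwartz determined which of these are discrete embeddings \cite{Sch1}, and related the last one to the Whitehead link \cite{Sch2}. The results for $p=3$ are best stated in terms of the magic manifold $N$, the complement of the alternating chain link with three components. We denote its Dehn fillings by $N(k)$ and $N(k,l)$, with the conventions of Martelli and Petronio \cite{MP}.

\begin{thm}[Deraux--Falbel \cite{DF}, Deraux \cite{De}, Acosta \cite{Ac}]\label{thm:33n}
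For $4\le n<\infty$, the even subgroup of $\Delta_{3,3,\infty;n}$ has $N(1,n-2)$ at infinity.
\end{thm}

\begin{thm}[Parker--Will \cite{PW}, Ma--Xie \cite{MXmagic}]
For $m=3,4,\infty$, the even subgroup of $\Delta_{3,m,\infty;\infty}$ has at infinity the Whitehead link complement $N(1)$, the manifold $N(2)=m295$, and $N$, respectively.
\end{thm}

Our purpose is to give a simpler proof of the next theorem. The names of the manifolds are those of the SnapPy census \cite{Snap}.

\begin{thm}[Ma--Xie {\cite[Theorem 1.6]{MX}}]\label{thm:main}
The even subgroup of $\Delta_{3,4,\infty;n}$ has at infinity the one-cusped hyperbolic manifold $m038$ when $n=4$, and the one-cusped hyperbolic manifold $s090$ when $n=6$.
\end{thm}

The proof in \cite{MX} builds a Ford domain for each group. It determines the ridges by solving polynomial systems, follows ten cycles of infinite ridges in one case and eighteen in the other, and uses Magma to compare the resulting groups with those in the census. We treat both groups at once, and the particular orders play no role.

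\begin{thm}\label{thm:general}
Let $m,n\ge3$ be integers with $1/m+1/n\le1/2$. The even subgroup $G$ of $\Delta_{3,m,\infty;n}$ is discrete and acts freely on its domain of discontinuity $\Omega$. The quotient $M=\Omega/G$ is the interior of a compact, connected, orientable $3$-manifold, $\chi(M)=0$, and
\[
\pi_1(M)=\langle \mu,\nu\mid \mu\nu^{m-1}\mu=\nu\mu^{n-1}\nu\rangle .
\]
\end{thm}

Here is the plan of the proof. The orbit of a vector fixed by the element of order three spans a surface $Y$ of flat regular $m$-gons and $n$-gons in $\C^3$. One inequality between inner products shows that, for every $z$ in the closed ball, the function $s\mapsto|\ip sz|$ is convex on $Y$. Discreteness follows, and $\Omega$ consists of the points $z\in S^3$ for which this function is proper. We then sort the points of $\Omega$ by the position of the minimum. A vertex contributes a piece homotopy equivalent to the graph $K_{3,3}$, an edge contributes a product, and a polygon contributes a solid torus. Van Kampen's theorem gives the presentation.

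\subsection{Discussion of related topics}
Ma and Xie conjectured the following, for $m=4$ in \cite[Conjecture 1.9]{MX} and in general in \cite{MX,MXmagic}.

\begin{cor}\label{cor:magic}
For $m,n$ as in Theorem \ref{thm:general}, the manifold $M$ is $N(m-2,n-2)$.
\end{cor}

Our hypothesis leaves out two finite pairs of hyperbolic type, $\{3,4\}$ and $\{3,5\}$. Both are covered by Theorem \ref{thm:33n}. We do not treat infinite $m$ or $n$.

Several ingredients have antecedents. Dirichlet domains centered at a finite vertex of the triangle are used in \cite{PWX,Ac}, and recently by Ma and Xie \cite{MXseq} for $\Delta_{4,4,n;\infty}$ and by Quijas-Aceves \cite{QA} for chain links. The polytope $\Pi$ of Section \ref{sec:manifold} is a linear substitute for such a domain. Euclidean half-spaces of the same kind appear in the ping-pong argument of Gongopadhyay and Pratoussevitch \cite[Lemma 2.1.4]{GPr}. The surface $Y$ with its CAT(0) metric is a variant of the Davis--Moussong complex \cite{Da}, and the use of convexity in a Lorentzian space is in the spirit of Epstein and Penner \cite{EP}. Falbel, Guilloux and Will \cite{FGW} study CR uniformizations of drilled unit tangent bundles, which is the picture behind our solid tori. As in \cite{MX}, the manifold is finally recognized by its fundamental group. The only thing we take from \cite{MX} is its record of two census presentations.

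Section \ref{sec:background} fixes notation and states the general theorems we need. Section \ref{sec:rep} gives the generators and the inner products. Section \ref{sec:surface} proves convexity and describes $\Omega$. Section \ref{sec:manifold} proves Theorems \ref{thm:general} and \ref{thm:main}, and Section \ref{sec:magic} proves Corollary \ref{cor:magic}.

\section{Background}\label{sec:background}

\subsection{The complex hyperbolic plane and Lorentzian cones}
Our reference is \cite{Go}. On $\C^3$ we use the Hermitian form of signature $(2,1)$
\[
\ip zw=\sum z_i\overline{w_i}-\Bigl(\sum z_i\Bigr)\Bigl(\sum\overline{w_i}\Bigr).
\]
The negative lines form $\HC$ and the null lines form $S^3$. We often use one letter for a vector and its line. The vector $o=(1,1,1)$ has $\ip oo=-6$, and in the Euclidean chart $\mathbb A=o+o^\perp$ the space $\HC$ is a round ball centered at $o$. The limit set $\Lambda$ of a discrete group is the set of accumulation points of the orbit of $o$, and $\Omega=S^3\setminus\Lambda$.

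A vector $r$ with $\ip rr=2$ is the polar vector of the complex reflection $v\mapsto v-\ip vr r$. Two mirrors make the angle $\phi$ when $|\ip r{r'}|=2\cos\phi$, with $\phi=0$ if the product is parabolic.

For a negative vector $s$, put
\[
V_s=\{v:\ip vs\in\R\}=\R s\oplus s^\perp,\qquad
\cone_s=\{v\in V_s:\ip vv\le0,\ \ip vs<0\}.
\]
The form $\re\ip\cdot\cdot$ has signature $(4,1)$ on $V_s$, and $\cone_s$ is one half of its solid light cone. In particular $\cone_s$ is convex. Each point of $\HC\cup S^3$ has a lift in $\cone_s$, unique up to a positive factor. The reversed Cauchy--Schwarz inequality says that
\begin{equation}\label{eq:CS}
\begin{gathered}
\re\ip vz\le0\quad\text{for }v,z\in\cone_s,\\
\text{with equality only if $v$ and $z$ are proportional null vectors.}
\end{gathered}
\end{equation}

\subsection{Three facts from topology}

\begin{thm}[Smale \cite{Sm}]\label{thm:smale}
Let $X\to X'$ be a proper surjection of path-connected, locally compact, separable metric spaces. If $X$ is locally contractible and the fibers are contractible and locally contractible, then the map is a weak homotopy equivalence.
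\end{thm}

\begin{thm}[Brumfiel \cite{Br}]\label{thm:brumfiel}
The quotient of a compact semialgebraic set by a closed semialgebraic equivalence relation is homeomorphic to a compact semialgebraic set, and hence to a finite polyhedron.
\end{thm}

The third fact is a standard consequence of the Poincar\'e conjecture and Waldhausen's theorem.

\begin{lem}\label{lem:rigid}
Let $M$ be the interior of a compact, connected, orientable $3$-manifold $\overline M$ with $\chi(M)=0$. Let $H$ be an orientable cusped hyperbolic $3$-manifold of finite volume. If $\pi_1(M)\cong\pi_1(H)$, then $M$ is homeomorphic to $H$.
\end{lem}

\begin{proof}
Cap off any boundary spheres of $\overline M$. The group is neither cyclic nor a free product, so the result is irreducible \cite{MT}. It is therefore aspherical and homotopy equivalent to $H$. Thus it has nonempty boundary and Euler characteristic zero, and no sphere was capped. The boundary consists of tori, which are incompressible because $\overline M$ is not a solid torus. Every subgroup $\Z^2$ of $\pi_1(H)$ is peripheral, so the isomorphism respects the peripheral structure. For Haken manifolds with incompressible boundary, other than interval bundles, such an isomorphism comes from a homeomorphism \cite[Corollary 6.5]{Wa}.
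\end{proof}

\section{The representation of $\Delta_{3,m,\infty;n}$}\label{sec:rep}

Fix $m,n$ as in Theorem \ref{thm:general} and put $c_k=\cos(2\pi/k)$. The hypothesis says that $c_m+c_n\ge0$.

Let $r_j$ be the polar vector of $I_j$. Choose the phases so that $\ip{r_2}{r_3}=-1$ and $\ip{r_1}{r_2}=2$, and write $\ip{r_1}{r_3}=\tau-1$. The polar vector of $I_3I_2I_3$ is $r_4=r_2+r_3$. The two remaining angle conditions are therefore
\[
|\tau-1|=2\cos(\pi/m),\qquad|\tau+1|=2\cos(\pi/n).
\]
These two circles cross, so $\tau$ is determined up to complex conjugation, and
\begin{equation}\label{eq:tau}
\tau\notin\R,\qquad|\tau|^2=1+c_m+c_n\ge1.
\end{equation}
For Theorem \ref{thm:main}, the values are $\tau=i$ and $\tau=(1+i\sqrt{23})/4$. The Gram matrix of $r_1,r_2,r_3$ is realized by the basis
\[
r_1=(\tau,1,-1),\qquad r_2=(0,1,-1),\qquad r_3=(1,-1,0),
\]
so we may use these vectors. Put $R_jv=v-\ip v{r_j}r_j$. Then $R_2,R_3,R_4$ are the three transpositions of coordinates. They generate a group $\mathfrak S_3$ fixing $o$.

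Let $\kappa=|\tau|/\sqrt2$ and $a_0=\bar\tau r_1/(2\kappa)$. This is a unit vector with coordinate sum $\kappa$, and $R_1o=o+4\kappa a_0$. Label its $\mathfrak S_3$-orbit by $\Z/6$ so that
\[
R_3a_j=a_{1-j},\qquad R_4a_j=a_{-1-j},\qquad R_2a_j=a_{3-j}.
\]
Then $B=R_3R_4$ sends $a_j$ to $a_{j+2}$. Direct calculation gives
\begin{equation}\label{eq:gram}
\begin{gathered}
\ip{a_j}{o}=-2\kappa,\qquad a_0+a_2+a_4=a_1+a_3+a_5=\kappa o,\\
\ip{a_0}{a_1}=-c_m,\qquad\ip{a_0}{a_5}=-c_n,\qquad\ip{a_0}{a_3}=-1,\\
\ip{a_0}{a_2}=\ip{a_4}{a_0}=-\tfrac12(1+|\tau|^2)+i\im\tau .
\end{gathered}
\end{equation}
The other products follow by symmetry. For $i\ne j$, the product $\ip{a_i}{a_j}$ is real exactly when $i-j$ is odd. From \eqref{eq:tau} we get the inequality on which the proof rests:
\begin{equation}\label{eq:key}
\re\ip{a_i}{a_j}\le-1,\ \text{ and so }\ a_i+a_j\in\cone_o,\qquad\text{if }i-j\ne0,\pm1.
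\end{equation}

Finally, put
\[
\eta_j(z)=-\re\ip{a_j}z,\qquad p_j=a_j+a_{j+3}.
\]
The null vectors $p_0,p_1,p_2$ are the three coordinate vectors multiplied by $2\kappa$. The vector $p_0=(2\kappa,0,0)$ is fixed by $R_1$ and $R_2$, and
\begin{equation}\label{eq:p}
\ip{a_0}{p_0}=\ip{a_3}{p_0}=0,\qquad\eta_j(p_0)>0\ \text{ for }j\ne0,3.
\end{equation}

\section{A polygonal surface for $\Delta_{3,m,\infty;n}$}\label{sec:surface}

\subsection{The surface and its convex functions}
Let $W$ be the abstract $(3,m,n)$ reflection triangle group. It acts on $\C^3$ through $R_1,R_3,R_4$, with image $\Delta_{3,m,\infty;n}$ in $\mathbf{PU}(2,1)$.

The Hermitian form is real on the real span of $o,a_0,a_1$. It makes $o+\R a_0+\R a_1$ a Euclidean plane, in which $a_0$ and $a_1$ form the angle $\pi-2\pi/m$. On this plane $R_3$ is the reflection in the bisector of that angle, and $R_1$ is the reflection in the perpendicular bisector of the segment $e=[o,R_1o]$. So the orbit of $o$ under $\langle R_1,R_3\rangle$ spans a regular Euclidean $m$-gon $T$. In the same way $\langle R_1,R_4\rangle$ gives a regular $n$-gon $T'$ in $o+\R a_0+\R a_5$. The two share the edge $e$.

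Now take the $W$-invariant tiling of the real hyperbolic plane by $m$-gons and $n$-gons, with six tiles alternating around each vertex of stabilizer conjugate to $\mathfrak S_3$. Replace its tiles by copies of $T$ and $T'$, and call the result $Y$. The cone angles are at least $3\pi$, so $Y$ is a CAT(0) plane \cite[Chapter II.5]{BH}. The group $W$ acts on it properly and cocompactly. The inclusions of $T$ and $T'$ extend to an equivariant map $Y\to\C^3$. Inside inner products and sums, points and unit directions of $Y$ stand for their images. Thus the edges at $o$ have the directions $a_0,\dots,a_5$, in cyclic order. The function $\ip ss$ is convex on each tile, so
\begin{equation}\label{eq:neg}
\ip ss\le-6\qquad(s\in Y).
\end{equation}

A \emph{bend} of a geodesic of $Y$ is a point where it crosses an edge or passes through a vertex. Between bends, a geodesic is a straight segment in a tile.

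\begin{lem}\label{lem:bend}
If $u,u'$ are the two unit directions leaving a bend $s$ along the geodesic, then $u+u'\in\cone_s$.
\end{lem}

\begin{proof}
Suppose first that the geodesic crosses an edge, which we may take to be $e$. The unit normals to $e$ pointing into $T$ and $T'$ are
\[
d=\frac{a_1+c_ma_0}{\sin(2\pi/m)},\qquad d'=\frac{a_5+c_na_0}{\sin(2\pi/n)},
\]
and
\begin{equation}\label{eq:dd}
\ip d{d'}=\frac{\ip{a_1}{a_5}-c_mc_n}{\sin(2\pi/m)\sin(2\pi/n)}.
\end{equation}
The real part is at most $-1$, by \eqref{eq:key} and $1+\cos(2\pi/m+2\pi/n)\ge0$. For every $s\in e$, endpoints included, we have $\ip ds=\ip do<0$, and likewise for $d'$. Hence $d+d'\in\cone_s$. If the crossing angle is $\phi\in(0,\pi)$, then
\[
u=a_0\cos\phi+d\sin\phi,\qquad u'=-a_0\cos\phi+d'\sin\phi,
\]
so $u+u'=(d+d')\sin\phi\in\cone_s$.

Now let $s=o$. The directions $u,u'$ are at distance at least $\pi$ in the link of $o$. Each is a positive combination of one or two consecutive $a_j$, so $\ip{u+u'}o<0$. It remains to prove that $\re\ip u{u'}\le-1$.

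If the distance is exactly $\pi$, unfold the sectors between $u$ and $u'$ to a half-plane, and take a line in it parallel to the boundary. Along this line the velocity changes from $-u$ to $u'$ by jumps at the edges. Each jump lies in $\cone_o$ by the first case, and so does their sum $u+u'$.

In general, the directions at distance at least $\pi$ from $u$ form an arc, which the $a_j$ cut into subarcs. A unit vector in a subarc is a nonnegative combination of its two ends, with coefficient sum at least $1$. So it suffices to treat these ends. By the previous paragraph, we may therefore assume $u'=a_j$. The same reduction applied to $u$ lets us assume $u=a_i$. Then $i-j\ne0,\pm1$, and \eqref{eq:key} applies.
\end{proof}

For $z\in\HC\cup S^3$ define, up to a positive factor,
\[
f_z\colon Y\to(0,\infty),\qquad f_z(s)=|\ip sz|.
\]
Let $\Min(z)\subset Y$ be its set of minimum points, which may be empty. Clearly $\Min(gz)=g\Min(z)$ for $g\in W$.

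\begin{prop}\label{prop:convex}
Each $f_z$ is convex along the geodesics of $Y$. If $z$ is lifted to $\cone_s$, then $s\in\Min(z)$ if and only if $\re\ip uz\le0$ for every direction $u$ at $s$.
\end{prop}

\begin{proof}
On a tile, $f_z$ is the modulus of an affine function, so it is convex. For $z\in\cone_s$, its derivative at $s$ in the direction $u$ is $-\re\ip uz$. At a bend, the two outgoing derivatives have nonnegative sum by Lemma \ref{lem:bend} and \eqref{eq:CS}. This proves convexity, and the criterion follows.
\end{proof}

For example, $\Min(o)=\{o\}$, because $\eta_j(o)>0$ for all $j$. For a second example, let $\ell$ be the union of the images of $e$ under $\langle R_1,R_2\rangle$. This is a complete geodesic, leaving $o$ in the directions $a_0$ and $a_3$. By \eqref{eq:p}, the function $f_{p_0}$ is constant on $\ell$ and has positive derivative in every direction leaving $\ell$. Hence
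\begin{equation}\label{eq:line}
\Min(p_0)=\ell .
\end{equation}

\begin{lem}\label{lem:flat}
Suppose that a geodesic contained in $\Min(z)$ has a bend at $s$. Then $s$ is a vertex, and if $s=o$ then $z\in\{p_0,p_1,p_2\}$. Consequently, if $z\notin Wp_0$, any two points of $\Min(z)$ lie in a common tile.
\end{lem}

\begin{proof}
Lift $z$ to $\cone_s$, and keep the notation of Lemma \ref{lem:bend}. An affine function of constant modulus is constant, so $\ip uz=\ip{u'}z=0$. At a crossing of $e$, \eqref{eq:CS} would make $z$ a multiple of $d+d'$. This is impossible, since $\ip u{d+d'}=(1+\ip d{d'})\sin\phi$ is not real, by \eqref{eq:dd}.

Let $s=o$. All $\eta_j(z)$ are nonnegative, so $\eta_j(z)=0$ whenever $a_j$ occurs in $u$ or $u'$. Since $u,u'$ do not lie in one sector, two of these indices satisfy $i-j\ne0,\pm1$. Say $a_i$ occurs in $u$. By \eqref{eq:key} and \eqref{eq:CS}, we may take $z=a_i+a_j$. If $i-j$ were even, then $\ip{a_{i\pm1}}z$ would be real and $\ip{a_i}z$ would not, contradicting $\ip uz=0$. So $j=i+3$.
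\end{proof}

\subsection{The domain of discontinuity}

\begin{prop}\label{prop:omega}
The representation $W\to\mathbf{PU}(2,1)$ is discrete and faithful, and
\[
\Omega=\{z\in S^3:\Min(z)\ne\emptyset\}\setminus Wp_0 .
\]
The sets $\Min(z)$ are locally uniformly bounded for $z\in\Omega$. The even subgroup $G$ acts freely on $\Omega$.
\end{prop}

\begin{proof}
Let $\mathcal O$ be the set of $z\in\HC\cup S^3$ for which $\Min(z)$ is nonempty and compact. By \eqref{eq:line} and Lemma \ref{lem:flat}, the displayed formula amounts to $\Omega=\mathcal O\cap S^3$.

Given $z\in\mathcal O$, take $s\in\Min(z)$ and an open ball about $s$ in $Y$ containing $\Min(z)$. On the compact boundary of the ball we have $f_z>f_z(s)$. This inequality persists for $z'$ near $z$. By convexity, $\Min(z')$ is then nonempty and lies in the ball. So $\mathcal O$ is open, and $\Min$ is locally uniformly bounded on it.

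If $g_k\in W$ are distinct, the sets $\Min(g_ko)=\{g_ko\}$ go to infinity in $Y$. Therefore the points $g_ko\in\HC$ cannot accumulate in $\mathcal O$. Since $o\in\mathcal O$, the image of $W$ is discrete, and we also get $\mathcal O\cap\Lambda=\emptyset$. The kernel fixes $\Min(o)$, so it lies in $\mathfrak S_3$ and is trivial.

Conversely, let $z\in S^3\setminus\mathcal O$. Then $f_z$ is not proper, so it is bounded on a sequence $s_k$ going to infinity in $Y$. By \eqref{eq:neg}, the corresponding points of $\HC$ lie in one horoball centered at $z$. By cocompactness they stay at bounded distance from points $g_ko$, with $g_k\to\infty$ in $W$. They therefore leave every compact set, and so converge to $z$. Hence $z\in\Lambda$.

An element of $G$ fixing a point of $\Omega$ has finite order, so it is conjugate to a power of $R_3R_4$, $R_1R_3$ or $R_1R_4$. In a ball model centered at its fixed point it acts as $\operatorname{diag}(\zeta,\bar\zeta)$. It fixes a point of the sphere only if $\zeta=1$.
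\end{proof}

\begin{prop}\label{prop:tame}
The manifold $M=\Omega/G$ is the interior of a compact orientable $3$-manifold.
\end{prop}

\begin{proof}
Let $F=T\cup T'$, so that $GF=Y$, and let
\[
K=\{z\in S^3:\Min(z)\cap F\ne\emptyset\}.
\]
This set is compact. It is semialgebraic, because minimality at a point of $F$ can be tested on the finitely many tiles meeting $F$. By \eqref{eq:line}, the set $K\setminus\Omega$ is a finite subset of $Wp_0=Gp_0$. If $z$ and $gz$ lie in $K\cap\Omega$, then some tile meets both $F$ and $gF$, by Lemma \ref{lem:flat}. So the orbit relation $\sim$ on $K$ is given by finitely many elements of $G$. By Theorem \ref{thm:brumfiel}, $K/{\sim}$ is a finite polyhedron.

The translates of $K\cap\Omega$ form a locally finite closed cover of $\Omega$, by Proposition \ref{prop:omega}. Hence $M=(K\cap\Omega)/{\sim}$ is this polyhedron with one point removed. Removing an open conical neighborhood of the point instead gives the compact manifold. It is orientable because $G$ preserves the orientation of $S^3$.
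\end{proof}

\section{The manifold at infinity of $\Delta_{3,m,\infty;n}$}\label{sec:manifold}

\subsection{A decomposition over the surface}
Put
\[
X=\{(s,z)\in Y\times\Omega:s\in\Min(z)\}.
\]
This set is closed in $Y\times\Omega$. It is locally semialgebraic, hence locally contractible. By Propositions \ref{prop:convex} and \ref{prop:omega}, the projection $X\to\Omega$ is proper and onto, and its fibers are compact convex subsets of $Y$. The same holds for $X/G\to M$, since $G$ acts freely and properly on $\Omega$. The description below shows that $X/G$ is path-connected. So Theorem \ref{thm:smale} applies:
\begin{equation}\label{eq:model}
X/G\to M\ \text{ is a weak homotopy equivalence.}
\end{equation}

We describe $X$ by means of its projection to $Y$. In the chart $\mathbb A$, define
\begin{gather*}
\Pi=\{z\in\mathbb A:\eta_j(z)\ge0\text{ for all }j\},\qquad E=(\Pi\cap S^3)\setminus\{p_0,p_1,p_2\},\\
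P=E\cap\{\eta_0=0\},\qquad C=P\cap\{\eta_1=0\},\qquad C'=P\cap\{\eta_5=0\}.
\end{gather*}
The \emph{piece} over a cell of $Y$ is the closure in $X$ of the part lying over the open cell.

\begin{lem}\label{lem:pieces}
\begin{enumerate}
\item The piece over $o$ is $E$.
\item The piece $\Sigma$ over $T$ is, equivariantly, the unit tangent bundle of a regular real hyperbolic $m$-gon. Its fiber over $o$ is the round circle $C$. The same holds for the piece $\Sigma'$ over $T'$, with $n$ and $C'$.
\item The piece over $e$ is a product $e\times P$, which meets $\Sigma$ and $\Sigma'$ in $e\times C$ and $e\times C'$. If $z\in P$ lies on the mirror of $R_1$, then $e\times\{z\}$ is the path $s\mapsto(s,z)$.
\item The set $P$ is a round $2$-sphere with $p_0$ and two disjoint open discs removed. The discs are bounded by $C$ and $C'$, which may be tangent.
\end{enumerate}
\end{lem}

\begin{proof}
We use the criterion of Proposition \ref{prop:convex}, and discard the points of $Wp_0$. By \eqref{eq:line} and Lemma \ref{lem:flat}, the discarded points are $p_0,p_1,p_2$ over $o$, only $p_0$ over the interior of $e$, and none over an open tile. This proves (1).

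(2) The real span $V$ of $T$ is a copy of $\R^{2,1}$, and $\C^3=V\oplus iV$. Let $b\in V$ be orthogonal to $a_0$ and $a_1$, with $\ip bb=-1$ and $\ip bo<0$. Over an interior point $s$ of $T$, the condition on a null vector $z\in\cone_s$ is $\eta_0(z)=\eta_1(z)=0$. Up to a positive factor, its solutions are
\begin{equation}\label{eq:tangent}
z=b+iv,\qquad v\in V,\quad\ip vs=0,\quad\ip vv=1.
\end{equation}
These $v$ are the unit tangent vectors at $s$ to the hyperbolic plane of $V$. Passing to the closure lets $s$ range over all of $T$. No point of $Wp_0$ arises, because $f_z$ has zero derivative at $s$ in all directions of $T$.

(3) Over an interior point $s$ of $e$, the conditions are $\eta_0(z)=0$ and $\eta_1(z),\eta_5(z)\ge0$. Let $U=V_o\cap a_0^\perp$. For $s\in e$, choose continuously a unit vector $v_s\in\R o+\R a_0$ orthogonal to $s$. Then
\begin{equation}\label{eq:split}
V_s\cap\{\eta_0=0\}=U\oplus\R\,iv_s,
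\end{equation}
and the sum is orthogonal for $\re\ip\cdot\cdot$. For $z=u+itv_s$ with $u\in U$ we have
\[
\ip zz=\ip uu+t^2,\qquad\ip zs=\ip uo,\qquad\eta_j(z)=\eta_j(u)\ \text{ for odd }j.
\]
So in the coordinates $(u,t)$ the conditions do not depend on $s$. The mirror, which contains $p_0$, is given by $t=0$. At $s=o$ the conditions define $P\cup\{p_0\}$, since $\eta_0=0$ forces $\eta_2,\eta_3,\eta_4\ge0$ on $\cone_o$ by \eqref{eq:key} and \eqref{eq:CS}.

(4) The sphere is $S^3\cap\{\eta_0=0\}$, and the discs are $\eta_1<0$ and $\eta_5<0$. They are disjoint because $\eta_1+\eta_5\ge0$ on $S^3$, with equality at no more than one point.
\end{proof}

The group $G$ has one orbit of vertices, with stabilizer $\langle B\rangle$, and one orbit of edges, with trivial stabilizer. The stabilizers of $T$ and $T'$ are rotation groups $\Z_m$ and $\Z_n$. Thus $X/G$ is obtained from $E/\langle B\rangle$ by attaching $e\times P$ along its two ends, and then attaching $\Sigma/\Z_m$ and $\Sigma'/\Z_n$ along their boundary tori.

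\subsection{A spine for the vertex piece}
The real span of the $a_j$ is all of $V_o$. Indeed, the sums $a_j+a_{j+3}$ span $\R^3$, the differences $a_j-a_{j+3}$ span $\bar\tau(\R^3\cap o^\perp)$, and $\tau\notin\R$. By \eqref{eq:gram}, the functions $\eta_j$ therefore identify $\mathbb A$ with the affine space
\[
\eta_0+\eta_2+\eta_4=\eta_1+\eta_3+\eta_5=6\kappa
\]
in $\R^6$. So \emph{$\Pi$ is the product of two triangles}. Its $2$-faces are six triangles and nine parallelograms:
\[
Z_j=\Pi\cap\{\eta_{j-2}=\eta_{j+2}=0\},\qquad
Q_{ij}=\Pi\cap\{\eta_i=\eta_j=0\}\quad(i-j\text{ odd}).
\]
Distinct triangles $Z_i,Z_j$ share one vertex if $i-j$ is odd, and are disjoint otherwise. Their union $Z$ contains all the edges of $\Pi$, and is homotopy equivalent to $K_{3,3}$.

Let $D=\HC\cup\{p_0,p_1,p_2\}$. This is a convex subset of $\mathbb A$.

\begin{lem}\label{lem:spine}
Both $E$ and $Z$ are $B$-equivariant deformation retracts of $\Pi\setminus D$.
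\end{lem}

\begin{proof}
The center $o$ is interior to $\Pi$, and the $p_j$ lie on $\partial\Pi$. So moving radially toward $o$ retracts $\Pi\setminus D$ onto $E$.

By \eqref{eq:CS}, \eqref{eq:key} and \eqref{eq:p}, the set $D$ misses $Z$. It meets the relative interior of each parallelogram: $Q_{03}$ at $p_0$, and $Q_{01}$ and $Q_{05}$ in the open discs bounded by $C$ and $C'$. By convexity, $D$ meets the relative interior of every face not contained in $Z$. In each such face, in order of decreasing dimension, push radially to the boundary from an interior point belonging to $D$. Since $D$ is convex, points outside $D$ stay outside. For $\Pi$ itself use the point $o$. The other faces are permuted freely by $B$, so the choices can be made equivariantly.
\end{proof}

The quotient $Z/\langle B\rangle$ consists of an even and an odd triangle, glued at their three vertices. For even $i$, the path from the center of $Z_i$ to the center of $Z_j$ through their common vertex projects to a path that we call
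\begin{equation}\label{eq:paths}
\mu\ \text{ if }j=i+1,\qquad\nu\ \text{ if }j=i-1,\qquad\lambda\ \text{ if }j=i+3.
\end{equation}
So $E/\langle B\rangle$ is homotopy equivalent to the graph with two vertices and three edges $\lambda,\mu,\nu$. To read the attaching maps in this graph, we need an arc from $C$ to $C'$. Fix a point $w$ on the edge $Q_{01}\cap Q_{05}$ of $Z_3$.

\begin{lem}\label{lem:arc}
There is an arc $J\subset P$ on the mirror of $R_1$, possibly a single point, which joins a point $q\in C$ to a point $q'\in C'$ and has the following properties.
\begin{enumerate}
\item $P$ deformation retracts onto $C\cup J\cup C'$.
\item The segments from the points of $J$ to $w$ lie in $\Pi\setminus D$.
\item $q$ and $q'$ are the points of $C$ and $C'$ nearest to the line of the edge $Q_{01}\cap Q_{05}$.
\end{enumerate}
\end{lem}

\begin{proof}
The mirror of $R_1$ in $\mathbb A$ is the plane $L=\mathbb A\cap U$. By \eqref{eq:split}, the hyperplane $\eta_0=0$ is the orthogonal product of $L$ and $\R\,iv_o$. The projection of this hyperplane to $L$ preserves $\eta_1,\eta_3,\eta_5$, and maps its intersection with $\HC$ onto the disc $L\cap\HC$.

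Consider the triangle $\eta_1,\eta_3,\eta_5\ge0$ in $L$. Its side $\eta_3=0$ is tangent to the disc at $p_0$. Its other two sides cross the disc along diameters of $C$ and $C'$. Their common vertex is the projection of the whole edge $Q_{01}\cap Q_{05}$, and is not in the open disc. Let $J$ be the set of points where the rays from this vertex into the triangle first meet the closed disc. This is an arc of $P$ meeting $C$ and $C'$ only at its ends, or their point of tangency. Property (1) follows from Lemma \ref{lem:pieces}(4). The segments in (2) project outside the open disc, and on them $\eta_0=0<\eta_3$, so they avoid $D$. Property (3) holds because the two diameters are perpendicular to the edge.
\end{proof}

\subsection{The fundamental group}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Propositions \ref{prop:omega} and \ref{prop:tame}, it remains to compute $\chi$ and $\pi_1$. By \eqref{eq:model}, we may do so for $X/G$. First,
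\[
\chi(X/G)=\chi(E/\langle B\rangle)-\chi(P)=-1+1=0.
\]
For the fundamental group, we enlarge $E$ to $\Pi\setminus D$, as Lemma \ref{lem:spine} allows.

\emph{The edge.} For $z\in J$, the path $e\times\{z\}$ runs from $(o,z)$ to $(R_1o,z)=R_1(o,z)$. This endpoint is $G$-equivalent to both $(o,R_3z)$ and $(o,R_4z)$. Slide $J$ to $w\in Z_3$ along the segments of Lemma \ref{lem:arc}(2), and likewise $R_3J$ to $R_3w\in Z_4$. We obtain a homotopy class $\theta$ of paths from the odd triangle to the even one, which does not depend on $z$. By Lemma \ref{lem:arc}(1), attaching $e\times P$ adds the edge $\theta$ to our graph, together with one relation from $e\times C$ and one from $e\times C'$.

\emph{The $m$-gon.} Let $\xi$ be the loop that follows $e\times\{q\}$ and then the shorter arc of $C$ from $R_3q$ to $q$. Let $h$ be the circle $C$, based at $q$ and oriented like this arc. These loops form a basis for the boundary torus of $\Sigma/\Z_m$, and the relation from $e\times C$ is $[\xi,h]=1$.

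Write $q$ as $b+iv$, using \eqref{eq:tangent}. Since $q$ is on the mirror, $v$ is orthogonal to both $o$ and $a_0$. So $e\times\{q\}$ is a field of unit normals along a side of the hyperbolic polygon, either inward or outward. The point $R_3q$ is the normal of the same kind to the other side at $o$. Hence $\xi^m$ lifts to the loop that carries the normal once around the polygon, turning through the exterior angle at each vertex. The normal of a convex polygon makes one full turn, so this loop is homotopic in $\Sigma$ to the fiber $h$. It follows that $\pi_1(\Sigma/\Z_m)$ is infinite cyclic with generator $\xi$. Attaching this piece imposes exactly the relation
\[
\xi^m=h,
\]
which makes $[\xi,h]=1$ redundant.

We now read $\xi$ and $h$ in the parallelogram $Q_{01}$, which contains $C$. Its sides lie, in cyclic order, in $Z_2,Z_3,Z_4,Z_5$. By Lemma \ref{lem:arc}(3), the point $q$ faces the side in $Z_3$, and so $R_3q$ faces the adjacent side in $Z_4$. The shorter arc therefore slides to the path $Z_4\to Z_3$ through the common corner. Likewise $h$ slides to the circuit $Z_3\to Z_2\to Z_5\to Z_4\to Z_3$. By \eqref{eq:paths}, the relation is
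\[
(\theta\nu)^m=\mu^{-1}\lambda\mu^{-1}\nu .
\]

\emph{The $n$-gon.} The same argument applies to $q'$, $R_4$ and $Q_{05}$. The shorter arc now slides to $Z_2\to Z_3$, and the circle to $Z_3\to Z_4\to Z_1\to Z_2\to Z_3$. The relation is
\[
(\theta\mu)^n=\nu^{-1}\lambda\nu^{-1}\mu .
\]

Take $\theta$ as a maximal tree. By van Kampen's theorem,
\[
\pi_1(M)=\langle\lambda,\mu,\nu\mid\lambda=\mu\nu^{m-1}\mu,\ \lambda=\nu\mu^{n-1}\nu\rangle .
\]
Eliminating $\lambda$ gives the stated presentation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m=4$, and put $x=\mu$ and $y=\nu^{-1}$. After a cyclic permutation of the relator,
\[
\pi_1(M)=\langle x,y\mid x^{n-1}y^{-1}x^{-1}y^{3}x^{-1}y^{-1}\rangle .
\]
For $n=4$ and $n=6$ these are, letter for letter, the census presentations of $\pi_1(m038)$ and $\pi_1(s090)$ \cite{Snap}, as recorded in \cite[Sections 5.2 and 6.2]{MX}. Lemma \ref{lem:rigid} gives the homeomorphisms.
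\end{proof}

\section{Dehn fillings of the magic manifold}\label{sec:magic}

\begin{proof}[Proof of Corollary \ref{cor:magic}]
Draw the chain link as the $(2,2,2)$ pretzel link, and let $\alpha,\beta,\gamma$ be the meridians of the three top arcs. The three full twists conjugate the meridians of their strands by $\alpha\beta^{-1}$, $\beta\gamma^{-1}$ and $\gamma\alpha^{-1}$. Closing up at the bottom, and dropping the redundant third relation, gives
\begin{gather*}
\pi_1(N)=\langle\alpha,\beta,\gamma\mid[\alpha,l_\alpha]=[\beta,l_\beta]=1\rangle,\\
l_\alpha=\beta\alpha^{-1}\gamma\alpha,\qquad l_\beta=\gamma\beta^{-1}\alpha\beta,
\end{gather*}
where $l_\alpha,l_\beta$ are the zero-framed longitudes. Fill two cusps along $l_\alpha\alpha^{m-2}$ and $l_\beta\beta^{n-2}$. The commutators become redundant, and the new relations read
\[
\gamma^{-1}=\alpha^{m-1}\beta\alpha^{-1}=\beta^{-1}\alpha\beta^{n-1}.
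\]
So the filled manifold has the group $\langle\alpha,\beta\mid\beta\alpha^{m-1}\beta=\alpha\beta^{n-1}\alpha\rangle$, which is $\pi_1(M)$.

By the cyclic symmetry of the diagram, the two slopes are $\varepsilon(m-2)$ and $\varepsilon(n-2)$ in the conventions of \cite{MP}, for one fixed sign $\varepsilon$. By \cite[Theorem 1.2]{MP}, the manifold $N(k,l)$ is hyperbolic for all positive integers with $(k,l)\ne(1,1)$. Our calculation with $m=n=0$ gives
\[
\pi_1\bigl(N(-2\varepsilon,-2\varepsilon)\bigr)=\langle\alpha,\beta\mid(\alpha^{-1}\beta)^3\rangle .
\]
This group has torsion, so $\varepsilon=1$. Thus $N(m-2,n-2)$ is hyperbolic and has the same fundamental group as $M$. Lemma \ref{lem:rigid} finishes the proof.
\end{proof}

\end{document}
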